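\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper,hmargin=1.2in,vmargin=1.2in]{geometry}
\usepackage{tikz}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{observation}{Observation}

\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\LL{\mathcal L}

\begin{document}

\title{Forcing arrangements of $k$-pseudolines\\ with only two points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A \emph{$k$-pseudoline arrangement} is a finite set of simple bi-infinite
curves in the plane, any two of which cross at most $k$ times.
For $k\le2$, classical enlargement theorems allow one to add a curve through
two prescribed points. Kyn\v{c}l, Pach, Radoi\v{c}i\'c, and
T\'oth~\cite{kprt} asked whether this can fail for some $k\ge3$.
We show that it fails for every $k\ge3$: two points can force the new curve to
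cross one of the old curves $\lfloor(3k-1)/2\rfloor$ times.
We also determine, up to an absolute constant factor, how many crossings can be
forced by $p$ points. The answer is $\Theta(k\sqrt p)$ for all $p$ and~$k$.
For $p=k$, this replaces the earlier bound $\Omega(k\log k)$ by the tight
bound $\Theta(k^{3/2})$.
\end{abstract}

\section{Introduction}\label{intro}

A \emph{pseudoline} is a simple curve in the plane that runs to infinity at
both ends. We assume that curves are polygonal, with finitely many segments and
rays, and that two curves have finitely many common points, all of which are
proper crossings. Constructions are described up to a homeomorphism of the
plane. A \emph{$k$-pseudoline arrangement} is a finite set $\LL$ of
pseudolines, any two of which cross at most $k$ times. Its \emph{cells} are the
components of the complement of the curves.

Let $A$ be a finite set of points, none of which lies on a member of $\LL$.
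We call a pseudoline through all points of $A$ a \emph{tour} of $A$.
The arrangement is \emph{$(p,l)$-forcing} if there is such a set $A$ of $p$
points for which every tour crosses some member of $\LL$ at least $l$ times.
We write $\lambda(p,k)$ for the largest $l$ for which a $(p,l)$-forcing
$k$-pseudoline arrangement exists. This function is non-decreasing in both
arguments. The inequality $\lambda(p,k)\le k$ says that every $k$-pseudoline
arrangement can be enlarged by a pseudoline through $p$ prescribed points.

The first result of this kind is Levi's enlargement lemma~\cite{levi}. If any
two curves cross exactly once, then one more such curve can be drawn through
two prescribed points. Snoeyink and Hershberger~\cite{sh} proved an analogue
for curves that cross at most twice, with three prescribed points. They also
showed that the pattern ends there: $\lambda(k+1,k)>k$ for $k\ge3$.
Kyn\v{c}l, Pach, Radoi\v{c}i\'c, and T\'oth~\cite{kprt} introduced the term
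``forcing'' and proved $\lambda(3,k)\ge5\lceil(k-7)/4\rceil$ and
$\lambda(k,k)=\Omega(k\log k)$. So three points are enough to prevent an
enlargement when $k$ is large, whereas one point is never enough. They left
open the case of two points, which is the case of Levi's lemma itself:
is there a $(2,k+1)$-forcing $k$-pseudoline arrangement for some $k\ge3$?

The constructions in~\cite{kprt} are assembled from spirals and
\emph{grid-blocks} on a cylinder. Hajnal, Igamberdiev, Rote, and
Schulz~\cite{hirs} used grid-blocks to obtain sparse saturated drawings of
graphs. They label the faces of a block by grid coordinates, and they let
consecutive blocks share their edges. The crossings that a path must make in
one block are then no longer available in the next one. We carry this principle
over to pseudolines. The difficulty is that a pseudoline cannot end once it has
done its work. It has to return to infinity, and on the way it collects further
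crossings and shows the tour a way out.

\begin{table}[b]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l|c|c|c|c}
number of points & $2$ & $3$ & $k$ & $p$\\
\hline
old lower bounds~\cite{kprt} & & $5\lceil(k-7)/4\rceil$ & $\Omega(k\log k)$ & \\
new lower bounds & $\lfloor(3k-1)/2\rfloor$ & $\lfloor(3k-1)/2\rfloor$
 & $\Omega(k^{3/2})$ & $k\sqrt p/6$\\
upper bounds (Sect.~\ref{sec:upper}) & $2k+2$ & $3k+4$ & $O(k^{3/2})$
 & $32k\sqrt p+4$
\end{tabular}
\caption{Bounds for $\lambda(p,k)$, the number of crossings with a single curve
that $p$ points can force in a $k$-pseudoline arrangement.}
\label{tab:results}
\end{table}

\paragraph{Our contribution.}
We answer the question of Kyn\v{c}l et al.\ for all $k\ge3$ by proving
$\lambda(2,k)\ge\lfloor(3k-1)/2\rfloor$ (in Sect.~\ref{sec:two}).
The bound equals $k$ for $k=1,2$ and exceeds $k$ from $k=3$ on.
The construction is explicit and has $O(k)$ pseudolines. Its new ingredient is a
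grid-block whose two families of strands are the incoming and the outgoing
halves of the \emph{same} curves, so that the way back to infinity also
contributes to the blocking.

We then show that $\lambda(p,k)=\Theta(k\sqrt p)$, with absolute constants.
The lower bound (in Sect.~\ref{sec:many}) uses the same blocks. The upper bound
(in Sect.~\ref{sec:upper}) is independent of the constructions. For straight
lines, the order $\sqrt p$ is the classical bound of Chazelle and
Welzl~\cite{cw} for spanning trees with low crossing number. Their reweighting
method was recently applied to curves that cross at most $k$
times~\cite[Theorem~4.4]{rdiv}. Our concern is the dependence on $k$, uniformly
in the number of curves, and we obtain it from a theorem on committee selection
by Jiang, Munagala, and Wang~\cite{jmw}. Table~\ref{tab:results} collects the
bounds. We do not determine $\lambda(2,k)$ exactly; for large $k$ it lies
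between roughly $3k/2$ and~$2k$.

\section{Forcing arrangements with two points}\label{sec:two}

We begin with grid-blocks in which the direction of the twist may change. From
them we build a configuration around one point that costs a tour almost $k$
crossings per curve. Two such configurations and one more grid-block give the
arrangement.

Throughout, the \emph{number of crossings} of an arc with a family of curves is
the sum of its numbers of common points with the individual curves.

\subsection{Grid-blocks with a profile}

Let $n$ be a positive integer, and let $d_0,\dots,d_s\in\Z+\frac12$.
Consider the cylinder $(\R/n\Z)\times[0,2s+1]$ with coordinates $(x,y)$.
Let $\delta\colon[0,2s+1]\to\R$ be the continuous function that equals $d_j$ on
$[2j,2j+1]$ and is linear on each of the remaining unit intervals.
The \emph{grid-block of order $n$ with profile $(d_0,\dots,d_s)$} consists of
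the $2n$ \emph{strands}
\[
a_i=\{x=i\},\qquad b_i=\{x=i+\delta(y)\},\qquad i\in\Z/n\Z ;
\]
see Fig.~\ref{fig:block}. The part of the cylinder with $2j\le y\le2j+1$ is
\emph{belt~$j$}, and the part between two consecutive belts is a \emph{step}.
In the plane we draw the cylinder as an annulus with belt~$0$ on the inside.
An arc in the cylinder that joins the two boundary circles is a
\emph{transversal}.

The strands $a_i$ are pairwise disjoint, and so are the strands $b_i$. Moreover,
\begin{equation}\label{eq:cross}
\text{$a_i$ and $b_j$ cross exactly at those $y$ for which }
\delta(y)\equiv i-j\pmod n .
\end{equation}
In particular, the belts contain no crossings. To a point that lies on no strand
we assign the \emph{level}
\[
F(x,y)=\lfloor x\rfloor-\lfloor x-\delta(y)\rfloor .
\]
This is well defined, since it does not change when $n$ is added to $x$.
In belt~$j$, the level takes only the two values $d_j\pm\frac12$.
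The level plays the role of the first face coordinate in~\cite{hirs}.
For a single step, part~2 of the next lemma is the bound for grid-blocks
in~\cite{kprt}.

\begin{figure}[tb]
\centering
\begin{tikzpicture}[xscale=1.35,yscale=.7]
\foreach \j in {0,2,4,6} \fill[black!8] (\j,-.25) rectangle (\j+1,4.75);
\begin{scope}
\clip (-.4,-.25) rectangle (7,4.75);
\foreach \i in {0,...,4} \draw[red!75!black] (0,\i)--(7,\i);
\foreach \i in {-5,...,4}
 \draw[blue!75!black] (0,\i+.5)--(1,\i+.5)--(2,\i+2.5)--(3,\i+2.5)
 --(4,\i+4.5)--(5,\i+4.5)--(6,\i+2.5)--(7,\i+2.5);
\foreach \i in {0,...,4} \draw (0,\i)--(-.2,\i+.25)--(0,\i+.5);
\draw[very thick] (7,0)--(0,0)--(-.2,.25)--(0,.5)--(1,.5)--(2,2.5)--(3,2.5)
 --(4,4.5)--(5,4.5)--(6,2.5)--(7,2.5);
\end{scope}
\draw[dotted] (-.9,-.25)--(7,-.25);
\draw[dotted] (-.9,4.75)--(7,4.75);
\node at (-.7,2.25) {$\bullet$};
\node[left] at (-.7,2.25) {$u$};
\node[right] at (7,0) {$a_0$};
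\node[right] at (7,2.5) {$b_0$};
\node[below] at (.5,-.25) {$\frac12$};
\node[below] at (2.5,-.25) {$\frac52$};
\node[below] at (4.5,-.25) {$\frac92$};
\node[below] at (6.5,-.25) {$\frac52$};
\end{tikzpicture}
\caption{The grid-block of order $5$ with profile
$(\frac12,\frac52,\frac92,\frac52)$. The dotted lines are identified, $y$ grows
to the right, and the belts are shaded. With the caps on the left, the strands
form the five arcs of Lemma~\ref{lm:pencil} for $r=3$. One arc is drawn bold.}
\label{fig:block}
\end{figure}

\begin{lemma}\label{lm:level}
In a grid-block with profile $(d_0,\dots,d_s)$, the following holds.
\begin{enumerate}
\item An arc whose endpoints $z,z'$ lie on no strand has at least
$|F(z)-F(z')|$ crossings with the strands.
\item A transversal has at least
$\sum_{j=1}^s\bigl(|d_j-d_{j-1}|-1\bigr)$ crossings with the strands.
\end{enumerate}
\end{lemma}

\begin{proof}
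Locally, the term $\lfloor x\rfloor$ changes only at a strand $a_i$, and the term
$\lfloor x-\delta(y)\rfloor$ changes only at a strand $b_i$. Each such change is
by~$1$. This proves part~1.

Orient a transversal outwards. It reaches the middle circles of the belts
$0,\dots,s$ for the first time in this order. Close to these first visits we
choose points $z_0,\dots,z_s$ of the transversal, with $z_j$ in belt~$j$ and on
no strand. Then $|F(z_j)-F(z_{j-1})|\ge|d_j-d_{j-1}|-1$. The subarcs between
consecutive points do not overlap, so we can apply part~1 to each of them and
add the results.
\end{proof}

\subsection{A blocking configuration for one point}

Suppose that each of $N$ curves has two ends on a circle. We call the ends
\emph{antipodal} if the two ends of every curve are opposite in the cyclic order
of all $2N$ ends. For example, the ends of $N$ pairwise crossing straight lines
on a large circle are antipodal.

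Now let $N\ge3$ be odd. Then $N/2\in\Z+\frac12$, so this value may occur in a
profile. In a grid-block of order $N$, we call a step a \emph{swing} if it leads
from $\frac12$ to $\frac N2$, or from $\frac N2$ to $N-\frac12$, or the other
way round.

\begin{lemma}\label{lm:swing}
Consider a grid-block of odd order $N\ge3$ whose $s$ steps are all swings.
Then $a_i$ and $b_i$ are disjoint. For $i\ne j$, there are exactly $s$
crossings between $a_i\cup b_i$ and $a_j\cup b_j$. Every transversal has at
least $s(N-3)/2$ crossings with the strands.
\end{lemma}

\begin{proof}
We have $0<\delta<N$ throughout, so $a_i$ and $b_i$ are disjoint
by~\eqref{eq:cross}. Let $i\ne j$, and let $c\in\{1,\dots,N-1\}$ be congruent to
$i-j$. By~\eqref{eq:cross}, $a_i$ crosses $b_j$ when $\delta=c$, and $a_j$
crosses $b_i$ when $\delta=N-c$. One of the numbers $c$ and $N-c$ lies between
$\frac12$ and $\frac N2$, and the other lies between $\frac N2$ and
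$N-\frac12$. Hence every swing contributes exactly one crossing.
Finally, a swing changes $\delta$ by $(N-1)/2$, and the last claim follows from
Lemma~\ref{lm:level}.
\end{proof}

A tour through a point inside the block has to traverse the block twice. So a
swing, which adds only one crossing to each pair of curves, costs the tour
almost one crossing per curve.

\begin{lemma}\label{lm:pencil}
Let $N\ge3$ and $r\ge1$ be odd. In a disk there are $N$ simple arcs with
antipodal ends on the boundary, and a point $u$ on none of them, such that
\begin{enumerate}
\item any two of the arcs cross exactly $r$ times, and
\item every pseudoline through $u$ has at least $r(N-3)$ crossings with the arcs.
\end{enumerate}
\end{lemma}

\begin{proof}
Take the grid-block of order $N$ whose profile consists of the first $r+1$ terms
of the periodic sequence
\[
\tfrac12,\ \tfrac N2,\ N-\tfrac12,\ \tfrac N2,\quad
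\tfrac12,\ \tfrac N2,\ N-\tfrac12,\ \tfrac N2,\quad\dots
\]
All its $r$ steps are swings. On the inner boundary, $a_i$ and $b_i$ are
neighbors. We join them by a small cap in the hole of the annulus, so that the
$N$ caps are disjoint, and we put $u$ in the center of the hole.
By Lemma~\ref{lm:swing}, this gives $N$ simple arcs, any two of which cross $r$
times. Since $r$ is odd, the profile ends with $N/2$. The ends of the $i$-th arc
are therefore at $x=i$ and $x=i+N/2$, and the ends are antipodal.

The point $u$ divides a pseudoline through it into two unbounded halves. Each
half contains a transversal of the block, and by Lemma~\ref{lm:swing} each
transversal has at least $r(N-3)/2$ crossings.
\end{proof}

\subsection{The arrangement}

We place one copy of this configuration at each of the two points. Curves from
different copies then still have their crossings to spend. We use them for a
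grid-block that encloses both points.

\begin{theorem}\label{thm:two}
For every $k\ge1$,
\[
\lambda(2,k)\ge\left\lfloor\frac{3k-1}2\right\rfloor .
\]
In particular, a $(2,k+1)$-forcing $k$-pseudoline arrangement exists for every
$k\ge3$.
\end{theorem}

\begin{proof}
Let $r=2t+1$ be the largest odd integer that does not exceed $k$, and let
$N=4r+3$. We first construct an $r$-pseudoline arrangement with $2N$ members.

Draw $N$ \emph{red} straight lines through a point $u$, with directions
$i\pi/N$, and $N$ \emph{blue} straight lines through a point $v$, with
directions $(i+\frac12)\pi/N$, for $i=0,\dots,N-1$. Choose the points so that
$v$ is on no red line and $u$ is on no blue line. Every red line crosses every
blue line once. In a small disk around $u$, replace the red lines by the
configuration of Lemma~\ref{lm:pencil}, keeping the name $u$ for its special
point. This is possible because in both cases the ends are antipodal. Do the
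same with the blue lines around $v$. Now two curves of the same color cross
exactly $r$ times.

Cut off the curves at a large circle. The $4N$ ends appear on it in the order of
their directions, so red and blue ends alternate. Outside the circle we attach
a grid-block of order $2N$ with profile
\[
\bigl(\tfrac12,\ tN+\tfrac12\bigr),
\]
continuing the red ends by the strands $a_i$ and the blue ends by the strands
$b_i$. Beyond the block, the strands go to infinity without further crossings.
A red curve uses two strands $a_i,a_{i+N}$, and a blue curve uses two strands
$b_j,b_{j+N}$. By~\eqref{eq:cross}, these two curves cross twice whenever
$\delta\equiv i-j\pmod N$. As $\delta$ passes through the integers
$1,\dots,tN$, this happens $t$ times. Thus a red and a blue curve cross
$1+2t=r$ times in total. Curves of the same color do not cross in this block,
so we have an $r$-pseudoline arrangement.

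Let $\gamma$ be a tour of $\{u,v\}$. By Lemma~\ref{lm:pencil}, it has at least
$r(N-3)$ crossings in each of the two small disks. It also contains two disjoint
transversals of the outer block, and by Lemma~\ref{lm:level} each of them has at
least $tN-1$ crossings. The two disks and the outer block are disjoint, so the
total number of crossings of $\gamma$ is at least
\begin{equation}\label{eq:total}
2r(N-3)+2(tN-1)=(3r-1)N-6r-2 .
\end{equation}

\textbf{Odd $k$.} Here $k=r$. Since $2N>6r+2$, the number~\eqref{eq:total} is
larger than $2N\bigl(\frac{3r-1}2-1\bigr)$. Hence $\gamma$ crosses one of the
$2N$ curves at least $(3r-1)/2=(3k-1)/2$ times.

\textbf{Even $k$.} Here $k=r+1$, and we add one swing for all curves together.
On the outer boundary of the last block the ends are still antipodal, because
the two ends of each curve differ by $N$ in the coordinate $x\in\R/2N\Z$.
A swing needs an odd number of curves, so we first insert one more pseudoline
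outside this block. It comes from infinity in a gap between two consecutive
ends, runs half-way around the block, and returns to infinity in the opposite
gap. It crosses each of the old curves once.

We now have $M=2N+1$ curves, whose ends on a larger circle are antipodal.
Parametrize this circle by $\R/M\Z$ so that the ends lie at the multiples of
$\frac12$. As $M$ is odd, each curve has one end at an integer $i$ and the other
end at $i+M/2$. Attach a grid-block of order $M$ with profile
$(\frac M2,\frac12)$, continuing this curve by $a_i$ and $b_i$, and extend the
strands to infinity without further crossings. By Lemma~\ref{lm:swing}, the
curves remain simple and each pair gets one more crossing. The result is a
$k$-pseudoline arrangement.

A tour of $\{u,v\}$ contains two disjoint transversals of the new block, which
together have at least $M-3=2N-2$ crossings. Adding~\eqref{eq:total}, we get at
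least $(3r+1)N-6r-4$ crossings. This is larger than $M\cdot\frac{3r-1}2$, because
the difference is
\[
2N-\frac{15r+7}2=\frac{r+5}2>0 .
\]
Hence some curve is crossed at least $(3r+1)/2=\lfloor(3k-1)/2\rfloor$ times.
\end{proof}

For $k=3$, the same construction already works with $N=11$. It consists of $22$
pseudolines, any two of which cross three times, and by~\eqref{eq:total} every
tour has at least $68>3\cdot22$ crossings with them.

\section{Forcing arrangements with many points}\label{sec:many}

With more points at our disposal, every pair of curves can spend its crossings
around a point of its own. Each curve then takes part in many blocks, and their
effects add up.

\begin{theorem}\label{thm:many}
For all $m\ge2$ and $k\ge1$,
\[
\lambda\Bigl(\tbinom m2,k\Bigr)\ge(m-1)\left\lfloor\frac{k-1}2\right\rfloor .
\]
Moreover, $\lambda(p,k)\ge k\sqrt p/6$ for all $p,k\ge1$.
\end{theorem}

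\begin{proof}
Let $t=\lfloor(k-1)/2\rfloor$. Take $m$ straight lines in general position, and
choose disjoint small disks around their $\binom m2$ crossings. In the disk of
the lines $g$ and $h$, keep the crossing at the center and surround it by a
grid-block of order~$2$ with profile $(\frac12,t+\frac12)$. The strands $a_0,a_1$
belong to $g$, and the strands $b_0,b_1$ belong to $h$. On both boundary circles
the ends of $g$ and $h$ alternate, so the block can be inserted without further
crossings. By~\eqref{eq:cross}, $g$ and $h$ now cross $2t+1\le k$ times.

The hole of the block is divided into four sectors. We extend the level $F$ from
belt~$0$ to these sectors, where it takes the values $0,1,0,1$ in cyclic order.
The extended function still changes by $1$ across $g$ or $h$, so part~1 of
Lemma~\ref{lm:level} holds in the whole disk. Put a point in a sector of
level~$0$. In the outer belt the level is at least $t$. Hence a pseudoline
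through the point has at least $2t$ crossings in the disk. A tour of all
$\binom m2$ points has at least $tm(m-1)$ crossings, and it crosses one of the
$m$ curves at least $t(m-1)$ times. This is the first claim.

For the second claim, suppose first that $k\ge3$, so that $t\ge k/4$. Let $m\ge2$
be the largest integer with $\binom m2\le p$. Then
\[
p\le\binom{m+1}2-1=\frac{(m-1)(m+2)}2\le2(m-1)^2 ,
\]
and therefore $\lambda(p,k)\ge\frac k4\sqrt{p/2}\ge k\sqrt p/6$.

For $k\le2$ we use the standard argument for straight lines. Take
$m=\lfloor3\sqrt p\rfloor$ lines in general position. They have
$\binom{m-1}2\ge p$ bounded cells. (This is checked directly for $p\le3$. For
$p\ge4$ we have $m-1\ge2\sqrt p$ and $m-2\ge\sqrt p$.) Put the points into $p$
different bounded cells. A tour has to enter each of these cells, so it crosses
some line at least $p/m\ge\sqrt p/3\ge k\sqrt p/6$ times.
\end{proof}

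\section{Tours with few crossings}\label{sec:upper}

We now show how far such constructions can go. Fix a nonempty $k$-pseudoline
arrangement $\LL$ and a set $A$ of $p$ points that lie on no member of $\LL$.
A \emph{large circle} is a closed curve that encloses $A$ and all crossings and
meets each member of $\LL$ exactly twice. A \emph{copy} of $\ell\in\LL$ is a
pseudoline that runs closely along one side of $\ell$. It is disjoint from
$\ell$ and crosses every other member of $\LL$ as often as $\ell$ does, hence at
most $k$ times. Auxiliary curves are always chosen in general position. In
particular, they avoid the crossings of $\LL$ and do not meet each other on a
member of~$\LL$.

\subsection{Few points}

For $a\in A$, take a member of $\LL$ that contributes an arc to the boundary of
the cell of~$a$. Take a copy of it on the side of this cell, and bend the copy
inside the cell so that it passes through $a$. We obtain a pseudoline $\gamma_a$
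through $a$ that crosses each member of $\LL$ at most $k$ times. This is the
reason why one point never prevents an enlargement.

\begin{observation}\label{obs:few}
For all $p,k\ge1$, we have $\lambda(p,k)\le pk+2(p-1)$. In particular,
$\lambda(2,k)\le2k+2$.
\end{observation}

\begin{proof}
Traverse the curves $\gamma_a$ one after the other, and pass from each to the
next along an arc of a large circle. Each of the $p-1$ connecting arcs crosses a
member of $\LL$ at most twice. The resulting curve may cross itself. At a
self-crossing, we reconnect the four branches so that the part between the two
visits is traversed backwards. This removes the self-crossing, keeps the curve
in one piece, and does not affect its crossings with $\LL$. Repeating this step
gives a tour.
\end{proof}

\subsection{Many points}

For large $p$, we follow only a few pseudolines all the way, and we connect the
points to them by short arcs.

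\begin{theorem}\label{thm:upper}
For all $p,k\ge1$, we have $\lambda(p,k)\le32k\sqrt p+4$.
\end{theorem}

The pseudolines to be followed are selected by the next lemma. It is the theorem
on $32$-approximately stable committees of Jiang, Munagala, and Wang, applied to
candidates of unit weight and to voters who compare two committees by their
favorite members.

\begin{lemma}[{\cite[Theorem~1]{jmw}}]\label{lm:committee}
Let $p$ linear orders on a finite set $C$ be given, and let $K\ge1$ be a real
number. There is a set $S\subseteq C$ with $|S|\le K$ such that every element of
$C$ comes strictly before all elements of $S$ in at most $32p/K$ of the orders.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Fix a large circle $\Gamma$. For $a\in A$, let $\pi_a$ be an arc of $\gamma_a$
from $a$ to $\Gamma$. It crosses each member of $\LL$ at most $k$ times. We order
the members of $\LL$ by their first crossing along $\pi_a$. Those that miss
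$\pi_a$ come last, in an arbitrary order. This defines $p$ linear orders on
$\LL$. Let $S\subseteq\LL$ be the set given by Lemma~\ref{lm:committee} for
$K=4\sqrt p$. Then $|S|\le4\sqrt p$, and every $h\in\LL$ comes before all members
of $S$ in at most $8\sqrt p$ orders.

For each $\ell\in S$, draw two copies, one on each side of $\ell$, so close that
no point of $A$ lies between them. Keep only their parts inside $\Gamma$. Let
$\pi_a'$ be the part of $\pi_a$ from $a$ to its first point on one of these
copies, or all of $\pi_a$ if there is no such point. An arc from $a$ cannot reach
$\ell\in S$ without first meeting one of its two copies. Hence $\pi'_a$ crosses
no member of $S$. If it crosses some $h\in\LL$, then $h$ comes before all members
of $S$ in the order of~$a$. Consequently, each $h\in\LL$ is crossed by at most
$8\sqrt p$ of the arcs $\pi_a'$.

Let $U$ be the union of $\Gamma$, the $2|S|$ copies, and the arcs $\pi'_a$.
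This set is connected and contains $A$. The number of its common points with any
$h\in\LL$ is at most
\[
2+2|S|\,k+8\sqrt p\,k\le2+16k\sqrt p .
\]
Regard $U$ as a plane graph whose vertices include $A$ and lie on no member of
$\LL$. Take a spanning tree, and attach to one of its vertices on $\Gamma$ a
curve that runs to infinity outside $\Gamma$, within a single cell. The boundary
of a thin neighborhood of this unbounded tree is a pseudoline. It crosses $h$
twice for every crossing of the tree with $h$. It passes close to each point of
$A$, and after a small deformation it passes through these points. This is a
tour that crosses each member of $\LL$ at most $32k\sqrt p+4$ times.
\end{proof}

Together, Theorems~\ref{thm:many} and~\ref{thm:upper} give
$\lambda(p,k)=\Theta(k\sqrt p)$, uniformly in $p$ and $k$.

\begin{thebibliography}{9}

\bibitem{cw}
B.~Chazelle and E.~Welzl.
Quasi-optimal range searching in spaces of finite VC-dimension.
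\emph{Discrete Comput. Geom.}, 4:467--489, 1989.

\bibitem{hirs}
P.~Hajnal, A.~Igamberdiev, G.~Rote, and A.~Schulz.
Saturated simple and 2-simple topological graphs with few edges.
\emph{J. Graph Algorithms Appl.}, 22(1):117--138, 2018. arXiv:1503.01386.

\bibitem{jmw}
Z.~Jiang, K.~Munagala, and K.~Wang.
Approximately stable committee selection.
In \emph{Proc. 52nd ACM Symposium on Theory of Computing}, 2020.
arXiv:1910.14008.

\bibitem{kprt}
J.~Kyn\v{c}l, J.~Pach, R.~Radoi\v{c}i\'c, and G.~T\'oth.
Saturated simple and $k$-simple topological graphs.
\emph{Comput. Geom.}, 48(4):295--310, 2015. arXiv:1309.1046.

\bibitem{levi}
F.~Levi.
Die Teilung der projektiven Ebene durch Gerade oder Pseudogerade.
\emph{Ber. Math.-Phys. Kl. S\"achs. Akad. Wiss.}, 78:256--267, 1926.

\bibitem{rdiv}
Planar $r$-divisions with boundary control and applications.
Preprint, arXiv:2612.07619, 2026.

\bibitem{sh}
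J.~Snoeyink and J.~Hershberger.
Sweeping arrangements of curves.
In \emph{Discrete and Computational Geometry: Papers from the DIMACS Special
Year}, pages 309--349. Amer. Math. Soc., 1991.

\end{thebibliography}

\end{document}
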